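\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\title{Optimal bounds for the support of Betti tables of multiparameter persistent homology modules}
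\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Betti tables of a multiparameter persistent homology module record the grades of its generators, relations and higher syzygies. Guidolin and Landi showed that, for a one-critical filtration, these grades are least upper bounds of entrance grades of cells, and that for two parameters the homological critical grades suffice.

In this paper, we determine the best possible bound of this kind. For any number of parameters and any filtration, one-critical or not, we confine the support of each Betti table to an explicit set built from the homological critical grades. However these grades are prescribed, a single filtration attains all our bounds at once. We also prove that, for one-critical filtrations with $m$ simplices and $n\ge 3$ parameters, the largest possible support of each Betti table in homology degree at least two has size of order $m^{n-1}$.
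\end{abstract}

\section{Introduction}

Persistent homology studies a data set through the homology of a growing family of cell complexes. When the family $\{X^u\}_{u\in\N^n}$ depends on $n$ parameters, its $q$th homology over a field $\F$ is an $n$-graded module $V_q$ over $S=\F[x_1,\ldots,x_n]$. For $n\ge 2$ such modules have no complete discrete invariant, and their \emph{Betti tables} $\xi_i^q\colon\N^n\to\N$ are among the most used incomplete ones \cite{CZ,Knudson,LW}.

With one parameter, the Betti tables count births and deaths, and these happen where cells enter the filtration. With more parameters, a Betti table can be nonzero at a grade where no cell enters \cite{Knudson}. One would then like to know which grades can belong to its support. The question also matters for computation: for example, the recent three-parameter algorithm of Dey and Varshney \cite{DV} works through least upper bounds of entrance grades.

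The closest earlier work is that of Guidolin and Landi \cite{GL}. Let $\Gr(X_q)$ be the set of entrance grades of $q$-cells, and let a bar denote closure under least upper bounds. For one-critical filtrations, their main result \cite[Theorem~5.10]{GL} is
\begin{equation}\label{eq:GL}
\bigcup_{i=0}^n\supp\xi_i^q\subseteq\overline{\Gr(X_{q+1})}\cup\overline{\Gr(X_q)},
\end{equation}
and they give refinements for $i\in\{0,1,n\}$. For $n=2$ they replace $\Gr(X_q)$ by the smaller set $\Cr_q$ of \emph{homological critical grades} studied in \cite{LS,GLMorse}, and they leave the case $n>2$ open. They also exhibit particular grades for which the union of the bounds over all $q$ is attained \cite[Example~5.12]{GL}. In commutative algebra, the counterpart of \eqref{eq:GL} is the fact that the syzygies of a multigraded module have grades in the lcm-lattice of its relations, see \cite[Remark~2.2]{CT}.

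Our goal is to find the exact answer for every choice of grades and every single table. To finite sets $P,Q\subseteq\N^n$ we associate sets $\Sigma_i(P,Q)\subseteq\N^n$ (Definition~\ref{def:sigma}). For $i\ge2$, they are cut out of $\overline Q$ by two conditions. First, only least upper bounds of \emph{connected} subsets of a bipartite graph on $P\sqcup Q$ are allowed. Second, an interval in a lattice of such least upper bounds must have homology in degree $i-2$. In Section~\ref{sec:support} we prove that
\begin{equation}\label{eq:main}
\supp\xi_i^q\subseteq\Sigma_i(\Cr_q,\Cr_{q+1})\cup\Sigma_{i+2}(\Cr_{q-1},\Cr_q)
\end{equation}
for all $n$, $i$ and $q$, without assuming one-criticality (Theorem~\ref{thm:main}). This implies \eqref{eq:GL} and extends the two-parameter theorem of \cite{GL} to all $n$ (Corollary~\ref{coro:closure}). For grades in general position, membership in $\Sigma_i$ amounts to the existence of a tree with $i$ suitable leaves (Proposition~\ref{prop:generic}).

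In Section~\ref{sec:optimal} we show that \eqref{eq:main} is optimal. Given arbitrary finite sets $G_q\subseteq\N^n$, almost all empty, we construct a one-critical filtration with $\Cr_q=\Gr(X_q)=G_q$ for which \eqref{eq:main} is an equality for all $i$ and $q$ (Theorem~\ref{thm:optimal}). Hence no bound depending only on the sets of critical grades, or only on the sets of entrance grades, can exclude a further grade.

In Section~\ref{sec:size} we turn to the size of the support. With $m$ cells, the right-hand side of \eqref{eq:GL} can have on the order of $m^n$ elements. Beecher \cite{Beecher} bounded the total Betti numbers of a multigraded module independently of $n$. For fixed $n$, we find the exact maximum of the total Betti numbers of a module of cycles of given rank, over fields with at least $n$ elements (Proposition~\ref{prop:kernel} and Example~\ref{ex:flags}). This gives the bound $O(m^{n-1})$. We do not regard this order of magnitude as new, since it comes from slicing into two-parameter modules, as is done in \cite{DV}. Our main point is that it is attained by simplicial complexes, over every field (Theorem~\ref{thm:size}).

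Several tools come from elsewhere. Hypertor was brought to persistence by Knudson \cite{Knudson}, and minimal chain complexes of one-critical filtrations are computed by Fugacci and Kerber \cite{FK}. The use of interval homology for monomial ideals is due to Gasharov, Peeva and Welker \cite{GPW}. Other sources are credited where they are used.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$ and $e_\alpha=\sum_{j\in\alpha}e_j$ for $\alpha\subseteq[n]$, where $e_1,\ldots,e_n$ is the standard basis of $\N^n$. The coordinate-wise order is $\preceq$, and $v\prec u$ means that $v\preceq u$ and $v\ne u$. Least upper bounds are called \emph{joins}, and $\overline G$ is the set of joins of nonempty subsets of $G$. For $U\subseteq\N^n$ we set $U_{\prec u}=\{w\in U\mid w\prec u\}$, and similarly for $\preceq$ and $\succ$.

The field $\F$ is arbitrary. The reduced homology $\rH_*$ of a finite poset is that of its order complex over $\F$, with $\rH_{-1}(\emptyset)=\F$. We use the nerve theorem \cite[Theorem~10.6]{Bjorner} in the following form: if a finite poset is covered by down-sets whose nonempty intersections all have a greatest element, then it has the homology of the nerve of the cover.

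\subsection{Cell complexes and multifiltrations}

As in \cite{GL}, a \emph{cell complex} $X=\bigsqcup_{q\ge0}X_q$ is a distinguished basis of a finite-dimensional chain complex $C_*(X)$ over $\F$, and a \emph{subcomplex} is a subset spanning a chain subcomplex. An \emph{$n$-filtration} is an increasing family $\{X^u\}_{u\in\N^n}$ of subcomplexes with union $X$. We put $X^u=\emptyset$ for $u\notin\N^n$. The \emph{entrance grades} of a cell $\sigma$ are the minimal $u$ with $\sigma\in X^u$, and $\Gr(X_q)$ is the finite set of entrance grades of $q$-cells. The filtration is \emph{one-critical} if each cell has just one entrance grade.

The modules $C_q=\bigoplus_uC_q(X^u)$ form a complex $C_*$ of $n$-graded $S$-modules, which are free in the one-critical case. The $q$th \emph{persistent homology module} is $V_q=H_q(C_*)$.

\subsection{Multigraded modules and Betti tables}

All modules are finitely generated and $\N^n$-graded, homomorphisms preserve grades, and $\mm=\langle x_1,\ldots,x_n\rangle$. The \emph{Betti tables} of $V$ are $\xi_i(V)(u)=\dim\Tor_i^S(V,\F)^u$, and we write $\xi_i^q=\xi_i(V_q)$. If $\K_*$ is the Koszul resolution of $\F$, then $\xi_i(V)(u)$ is the dimension of the $i$th homology of the \emph{Koszul complex} $(V\otimes_S\K_*)^u$, whose $i$th term is $\bigoplus_{|\alpha|=i}V^{u-e_\alpha}$. This complex is the mapping cone of multiplication by $x_n$ between the Koszul complexes on $x_1,\ldots,x_{n-1}$ at $u-e_n$ and at $u$, see \cite[Section~4.2]{GL}.

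For a free module $A$ with a homogeneous basis, we identify $A^u$ with the $\F$-span of the basis elements of grade $\preceq u$. A homomorphism $f\colon A\to B$ of free modules is then a matrix over $\F$, in which a nonzero entry in a row of grade $p$ and a column of grade $h$ forces $p\preceq h$. We call $f$ \emph{minimal} if $\im f\subseteq\mm B$, that is, if a nonzero entry forces $p\prec h$.

\begin{lem}\label{lem:shift}
Let $f\colon A\to B$ be a homomorphism of free modules. For all $i\ge0$ and $u\in\N^n$,
\[
\xi_{i+2}(\coker f)(u)=\xi_{i+1}(\im f)(u)\le\xi_i(\ker f)(u).
\]
Equality holds if $i\ge1$ or if $(\ker f)^u\subseteq\mm A$, and in particular if $A$ has no basis element of grade $u$.
\end{lem}
\begin{proof}
Apply the long exact sequence of $\Tor$ to $\im f\subseteq B$ and to $\ker f\subseteq A$. The second sequence identifies $\Tor_1^S(\im f,\F)$ with the kernel of $\ker f/\mm\ker f\to A/\mm A$, and the other relevant connecting maps are isomorphisms.
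\end{proof}

For $U\subseteq\N^n$, let $I_U=\langle x^w\mid w\in U\rangle$. The next lemma is a form of the lcm-lattice formula of \cite{GPW}.

\begin{lem}\label{lem:GPW}
Let $U$ be finite and closed under joins. Then $\xi_i(I_U)(u)=\dim\rH_{i-1}(U_{\prec u})$ if $u\in U$, and $\xi_i(I_U)(u)=0$ otherwise.
\end{lem}
\begin{proof}
We may assume $U_{\preceq u}\ne\emptyset$, as otherwise the Koszul complex at $u$ is zero. Up to a shift by one, that complex is the augmented chain complex of $\Delta=\{\alpha\subseteq[n]\mid U_{\preceq u-e_\alpha}\ne\emptyset\}$. If $u\notin U$, the greatest element $w$ of $U_{\preceq u}$ has $w_j<u_j$ for some $j$, and $\Delta$ is a cone with apex $j$. If $u\in U$, then $\Delta$ is the nerve of the cover of $U_{\prec u}$ by the sets $U_{\preceq u-e_j}$. Their intersections are closed under joins, so the nerve theorem applies.
\end{proof}

\subsection{Homological critical grades and minimal complexes}

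For any $n$-filtration, we set
\[
\mu_q(u)=\dim H_q(C_*\otimes_S\K_*)^u,\qquad \Cr_q=\Cr_q(X)=\{u\in\N^n\mid\mu_q(u)\ne0\},
\]
and call $\Cr_q$ the set of \emph{$q$-homological critical grades}. In particular $\Cr_{-1}=\emptyset$. If the filtration is one-critical, then $C_*$ is free, so $\K_*$ can be replaced by $\F$ and $\mu_q(u)=\dim H_q(X^u,\bigcup_jX^{u-e_j})$. In that case we recover the definition of \cite{GLMorse,GL}, and $\Cr_q\subseteq\Gr(X_q)$. The following fact is standard.

\begin{lem}\label{lem:minimal}
There is a bounded complex $F_*$ of free modules with minimal differentials such that, for all $q$, $H_q(F_*)\cong V_q$ and $F_q$ has exactly $\mu_q(u)$ basis elements of each grade $u$.
\end{lem}
\begin{proof}
By Hilbert's Syzygy Theorem, $C_*$ has a finite Cartan--Eilenberg resolution. Its total complex $F_*$ is free and quasi-isomorphic to $C_*$. If a basis element $a$ satisfies $\partial a\notin\mm F_*$, then $\partial a$ is part of a homogeneous basis. Dividing by the acyclic subcomplex generated by $a$ and $\partial a$ gives a smaller free complex, and after finitely many such steps the differentials are minimal. Tensoring with $\K_*$ preserves quasi-isomorphisms, so $H_q(C_*\otimes_S\K_*)\cong H_q(F_*\otimes_S\F)=F_q/\mm F_q$.
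\end{proof}

\section{Homological critical grades and support of Betti tables via connected joins}\label{sec:support}

In this section, we prove the bound \eqref{eq:main}. We define the sets $\Sigma_i$ in Section~\ref{subsec:sigma}, prove the theorem in Section~\ref{subsec:main}, and describe the sets in general position in Section~\ref{subsec:generic}.

\subsection{Lattices of connected joins}\label{subsec:sigma}

Let $P,Q\subseteq\N^n$ be finite. We denote by $\Gamma$ the bipartite graph on the disjoint union $P\sqcup Q$ in which $p\in P$ and $h\in Q$ are adjacent when $p\prec h$, and by $\Gamma^u$ the subgraph induced on the vertices $\preceq u$. A set of vertices is \emph{connected} if it induces a connected subgraph. For $p\in P$, let
\[
L_p=\Bigl\{\bigvee T\Bigm| T\text{ is a connected set of vertices containing }p\Bigr\}.
\]
This set is closed under joins and has least element $p$. In a connected set with at least two vertices, every vertex from $P$ lies below one from $Q$. Hence $L_p\subseteq\{p\}\cup\overline Q$. For $v\prec u$ in $L_p$, we write $(v,u)_p=\{w\in L_p\mid v\prec w\prec u\}$.

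\begin{defn}\label{def:sigma}
We set $\Sigma_0(P,Q)=P$, $\Sigma_1(P,Q)=\{h\in Q\mid p\prec h\text{ for some }p\in P\}$ and, for $i\ge2$,
\[
\Sigma_i(P,Q)=\bigcup_{p\in P}\bigl\{u\in L_p\bigm|\rH_{i-2}((v,u)_p)\ne0\text{ for some }v\in L_p\text{ with }v\prec u\bigr\}.
\]
\end{defn}

The key property of these sets is that they account for all monomial ideals generated in one of the lattices $L_p$.

\begin{lem}\label{lem:ideals}
Let $i\ge2$. Then $u\in\Sigma_i(P,Q)$ if and only if $\xi_{i-1}(I_W)(u)\ne0$ for some $p\in P$ and some $W\subseteq L_p$.
\end{lem}
\begin{proof}
If $\rH_{i-2}((v,u)_p)\ne0$, take $W=(L_p)_{\succ v}$ and use Lemma~\ref{lem:GPW}.

Conversely, let $\xi_{i-1}(I_W)(u)\ne0$, and let $U$ be the up-set of $L_p$ generated by $W$. Since $I_U=I_W$, Lemma~\ref{lem:GPW} gives $u\in U$ and $\rH_{i-2}(U_{\prec u})\ne0$. In particular $L'=(L_p)_{\prec u}$ is nonempty, and it is acyclic because $p$ is its least element. Among the up-sets $D$ of $L'$ with $\rH_{i-2}(D)\ne0$, choose a maximal one. Then $D\ne L'$, and we pick a maximal element $v$ of $L'\smallsetminus D$. The set $D\cup\{v\}$ is an up-set, and its order complex is that of $D$ with a cone attached along $(v,u)_p$. The exact sequence
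\[
\rH_{i-2}((v,u)_p)\to\rH_{i-2}(D)\to\rH_{i-2}(D\cup\{v\})=0
\]
shows that $\rH_{i-2}((v,u)_p)\ne0$.
\end{proof}

\begin{coro}\label{coro:sigma}
The sets $\Sigma_i(P,Q)$ can only grow when $P$ and $Q$ grow. Moreover, $\Sigma_i(P,Q)\subseteq\overline Q$ for $i\ge1$, and $\Sigma_i(P,Q)=\emptyset$ for $i>n$.
\end{coro}
\begin{proof}
The claims are clear for $i\le1$. For $i\ge2$, the first follows from Lemma~\ref{lem:ideals}, as each $L_p$ grows with $P$ and $Q$. The second follows from $L_p\subseteq\{p\}\cup\overline Q$. The third holds because $\xi_{i-1}(I_W)=\xi_i(S/I_W)=0$ for $i>n$.
\end{proof}

\subsection{The bound for each Betti table}\label{subsec:main}

We first treat cokernels. We filter them by cyclic modules, as one does when passing to an initial submodule \cite[Chapter~15]{Eisenbud}, and observe that the resulting ideals are generated in the lattices $L_p$.

\begin{prop}\label{prop:coker}
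Let $f\colon A\to B$ be a minimal homomorphism of free modules, where the basis of $A$ has grades in $Q$ and the basis of $B$ has grades in $P$. Then $\supp\xi_i(\coker f)\subseteq\Sigma_i(P,Q)$ for all $i\ge2$.
\end{prop}
\begin{proof}
Let $b_1,\ldots,b_r$ be the basis of $B$, and let $M_k\subseteq\coker f$ be generated by the classes of $b_1,\ldots,b_k$. If $\xi_i(\coker f)(u)\ne0$, the long exact sequences of $\Tor$ give $\xi_i(M_k/M_{k-1})(u)\ne0$ for some $k$. Let $p$ be the grade of $b_k$. Then $M_k/M_{k-1}\cong\langle x^p\rangle/I$, where the monomial ideal $I$ contains $x^w$ exactly when $w\succeq p$ and
\begin{equation}\label{eq:relation}
b_k-f(a)\in\operatorname{span}_\F(b_1,\ldots,b_{k-1})\quad\text{for some }a\in A^w.
\end{equation}
As $\langle x^p\rangle$ is free and $i\ge2$, we have $\xi_{i-1}(I)(u)\ne0$. By Lemma~\ref{lem:ideals}, it is enough to show that $I$ is generated in grades belonging to $L_p$.

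Let $x^w\in I$, with $a$ as in \eqref{eq:relation}, and let $T$ be the vertex set of the component of $p$ in $\Gamma^w$. Write $A^w=A'\oplus A''$ and $B^w=B'\oplus B''$. Here $A'$ and $B'$ are spanned by the basis elements whose grades, seen as vertices from $Q$ and from $P$ respectively, lie in $T$, and $A''$ and $B''$ are spanned by the remaining ones. Since $f$ is minimal, each nonzero entry of its matrix corresponds to an edge of $\Gamma$. Therefore $f(A')\subseteq B'$ and $f(A'')\subseteq B''$.

Projecting \eqref{eq:relation} to $B'$, we see that it still holds with $a$ replaced by its component $a'\in A'$. Now $w'=\bigvee T$ belongs to $L_p$, satisfies $p\preceq w'\preceq w$, and $a'\in A^{w'}$. Hence $x^{w'}$ lies in $I$ and divides $x^w$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\{X^u\}_{u\in\N^n}$ be any $n$-filtration of a cell complex $X$. For all $i,q\in\N$,
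\[
\supp\xi_i^q\subseteq\Sigma_i(\Cr_q,\Cr_{q+1})\cup\Sigma_{i+2}(\Cr_{q-1},\Cr_q).
\]
\end{thm}
\begin{proof}
Let $(F_*,\partial)$ be as in Lemma~\ref{lem:minimal}. The exact sequence $0\to\im\partial_{q+1}\to\ker\partial_q\to V_q\to0$ gives
\begin{equation}\label{eq:ZB}
\xi_i^q\le\xi_i(\ker\partial_q)+\xi_{i-1}(\im\partial_{q+1}),
\end{equation}
where $\xi_{-1}=0$.

Suppose that $\xi_i(\ker\partial_q)(u)\ne0$. By Lemma~\ref{lem:shift}, either $i=0$ and $u\in\Cr_q=\Sigma_0(\Cr_q,\Cr_{q+1})$, or $\xi_{i+2}(\coker\partial_q)(u)\ne0$. In the latter case $u\in\Sigma_{i+2}(\Cr_{q-1},\Cr_q)$ by Proposition~\ref{prop:coker}.

Suppose now that $\xi_{i-1}(\im\partial_{q+1})(u)\ne0$. If $i=1$, then $u$ is the grade of a nonzero column of $\partial_{q+1}$, so $u\in\Sigma_1(\Cr_q,\Cr_{q+1})$ by minimality. If $i\ge2$, then $\xi_i(\coker\partial_{q+1})(u)\ne0$ by Lemma~\ref{lem:shift}, and Proposition~\ref{prop:coker} gives $u\in\Sigma_i(\Cr_q,\Cr_{q+1})$.
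\end{proof}

Keeping only the closures under joins, we obtain the extension of \cite[Proposition~6.5 and Corollary~6.6]{GL} to any number of parameters.

\begin{coro}\label{coro:closure}
For any $n$-filtration, $\supp\xi_i^q\subseteq\overline{\Cr_q}\cup\overline{\Cr_{q+1}}$ for all $i$ and $q$. Furthermore,
\[
\supp\xi_0^q\subseteq\overline{\Cr_q},\qquad\supp\xi_1^q\subseteq\Cr_{q+1}\cup\overline{\Cr_q},\qquad\supp\xi_i^q\subseteq\overline{\Cr_{q+1}}\quad\text{for }i\ge\max\{1,n-1\},
\]
and $\bigcup_q\Cr_q\subseteq\bigcup_{q,i}\supp\xi_i^q\subseteq\bigcup_q\overline{\Cr_q}$.
\end{coro}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main} and Corollary~\ref{coro:sigma}. For the remaining inclusion, the spectral sequence $\Tor_i^S(V_q,\F)\Rightarrow H_{i+q}(C_*\otimes_S\K_*)$ gives $\mu_q\le\sum_i\xi_i^{q-i}$, an inequality proved in \cite{GLMorse} for one-critical filtrations.
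\end{proof}

\begin{rmk}\label{rmk:entrance}
By Corollary~\ref{coro:sigma}, Theorem~\ref{thm:main} remains true when each $\Cr_q$ is replaced by a larger finite set. For a one-critical filtration one can take $\Gr(X_q)$, which yields \eqref{eq:GL}. One can also take the entrance grades of the critical $q$-cells of a discrete gradient consistent with the filtration, since these include $\Cr_q$ \cite[Proposition~1]{LS}. Our proofs work for any bounded complex of modules in place of $C_*$. Applied to the three-term free complex of \cite{CSV}, they refine the multi-critical bounds of \cite[Proposition~7.1]{GL} in the same way.
\end{rmk}

\begin{ex}
Let $Q=\{2e_1,\ldots,2e_n\}$, so that $\overline Q$ has $2^n-1$ elements, and let $i\ge2$. If $P=\{0\}$, then $L_0$ is a Boolean lattice and $\Sigma_i(P,Q)=\{2e_\alpha\mid|\alpha|\ge i\}$. If $P=\{e_1,\ldots,e_n\}$, then $\Gamma$ is a matching and $\Sigma_i(P,Q)=\emptyset$.
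\end{ex}

\begin{ex}
The sets $\Sigma_i$ can depend on the field. Triangulate the real projective plane on the vertex set $[6]$. Let $u=e_{[6]}$ and $P=\{0\}$, and let $Q$ consist of the grades $u-e_\alpha$ with $\alpha$ a triangle. Then $(0,u)_0$ is the opposite of the poset of nonempty faces, while the other intervals $(v,u)_0$ have dimension at most one. Thus $u\in\Sigma_4(P,Q)$ if and only if $\F$ has characteristic $2$.
\end{ex}

\subsection{Grades in general position}\label{subsec:generic}

In this subsection we assume that distinct elements of $Q$ differ in every coordinate. For $u\in\overline Q$ and $j\in[n]$, exactly one $h\in Q$ then has $h_j=u_j$, and it satisfies $h\preceq u$. We denote by $J(u)$ the set of these at most $n$ elements of $Q$.

\begin{prop}\label{prop:generic}
Let $i\ge2$ and $u\in\overline Q$. Then $u\in\Sigma_i(P,Q)$ if and only if $\Gamma^u$ contains a tree that passes through all of $J(u)$ and has at least $i$ leaves in $J(u)$.
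\end{prop}
\begin{proof}
Write $J=J(u)$, and fix $p\in P$ with $p\prec u$ and $u\in L_p$. For a connected set $T\ni p$ in $\Gamma^u$ and for $h\in J$, we claim that
\begin{equation}\label{eq:star}
h\preceq\bigvee T\iff h\in T.
\end{equation}
If $T\ne\{p\}$, this holds because $\bigvee T=\bigvee(T\cap Q)$ and $h$ is the only element of $Q$ attaining some coordinate of $u$. If $T=\{p\}$, choose a neighbour $h'$ of $p$ in $\Gamma^u$. Then $h\preceq p\prec h'\preceq u$ would make $h$ and $h'$ share a coordinate, so both sides are false.

Let $v\prec u$ in $L_p$. Let $T$ be the component of $p$ in $\Gamma^v$, so that $\bigvee T=v$, and let $N$ be the set of vertices of $\Gamma^u$ outside $T$ and adjacent to $T$. No element of $N$ is $\preceq v$. On the other hand, each $w\in L_p$ with $v\prec w\preceq u$ lies above an element of $N$, since the component of $p$ in $\Gamma^w$ is larger than $T$. Both $N$ and $J\smallsetminus T$ are nonempty.

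Cover $(v,u)_p$ by the down-sets $\{w\mid h\not\preceq w\}$, for $h\in J\smallsetminus T$. These are closed under joins by \eqref{eq:star}, so the nerve theorem applies. A nonempty $\beta\subseteq J\smallsetminus T$ is not a face of the nerve if $N\subseteq\beta$. If instead there is $h\in N\smallsetminus\beta$, then by \eqref{eq:star} the element $v\vee h$ shows that $\beta$ is a face. The nerve is therefore a cone, unless $N=J\smallsetminus T$, in which case it is a sphere of dimension $|N|-2$. Hence
\[
\rH_{i-2}((v,u)_p)\ne0\iff N=J\smallsetminus T\text{ and }|N|=i.
\]
When this holds, we obtain the required tree by attaching the vertices of $N$ to a spanning tree of $T$.

Conversely, given such a tree, choose a set $N'\subseteq J$ of $i$ leaves and a vertex $p\in P$ of the tree. Then $p\prec u$ and $u\in L_p$. Let $T$ be the component of $p$ in $\Gamma^u$ with $N'$ removed, and let $v=\bigvee T$. By \eqref{eq:star}, no element of $N'$ is $\preceq v$, so $T$ is the component of $p$ in $\Gamma^v$. As $T$ contains the rest of the tree, we get $N=N'=J\smallsetminus T$, and the criterion above applies.
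\end{proof}

\section{Optimality of the bounds via theta graphs}\label{sec:optimal}

In this section, we show that every grade allowed by Theorem~\ref{thm:main} occurs. The construction turns walks in $\Gamma$ into filtered paths. We call a one-critical filtration of a graph $Y$ \emph{strict} if the grade of each edge is $\succ$ the grades of its endpoints, and we write $V_0(Y)$ and $V_1(Y)$ for its persistent homology modules.

\begin{lem}\label{lem:theta}
Let $P,Q\subseteq\N^n$ be finite, let $p\in P$, and let $v$ be a non-maximal element of $L_p$. There is a strictly filtered simple graph $Y_{p,v}$, with vertex grades in $P$ and edge grades in $Q$, such that
\[
\xi_i(V_0(Y_{p,v}))(u)=\xi_{i-2}(V_1(Y_{p,v}))(u)=\dim\rH_{i-2}((v,u)_p)
\]
for all $i\ge2$ and all $u\in L_p$ with $v\prec u$.
\end{lem}
\begin{proof}
Let $w_1,\ldots,w_s$ be the minimal elements of $U=(L_p)_{\succ v}$. Each $w_k$ is the join of a connected set containing $p$ and at least one other vertex. Choose a closed walk
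\[
p=p_0,\;h_1,\;p_1,\;\ldots,\;h_\ell,\;p_\ell=p,\qquad\ell\ge2,
\]
in $\Gamma$ that visits exactly the vertices of this set. Form a path with $\ell+1$ distinct vertices entering at $p_0,\ldots,p_\ell$ and with edges entering at $h_1,\ldots,h_\ell$. The whole path is present at grade $u$ if and only if $w_k\preceq u$. We obtain $Y_{p,v}$ from these $s$ paths by identifying all initial vertices and, separately, all final vertices.

Let $\gamma_k$ be the sum of the edges of the $k$th path, oriented from its initial to its final vertex. The $1$-cycles at grade $u$ are the chains $\sum_kc_k\gamma_k$ such that $\sum_kc_k=0$, and $c_k=0$ unless $w_k\preceq u$. So $V_1(Y_{p,v})=\ker\partial_1$ is isomorphic to the kernel of the homomorphism $g\colon\bigoplus_kS(-w_k)\to S$ with matrix $(1,\ldots,1)$, whose image is $I_U$.

A nonzero cycle has at least two nonzero coefficients $c_k$. Since the $w_k$ are pairwise incomparable, $c_k\ne0$ then forces $w_k\prec u$. Thus $\ker\partial_1$ and $\ker g$ both lie in $\mm$ times the respective domain, and Lemma~\ref{lem:shift} holds with equality for both maps. For $i\ge2$ we get
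\[
\xi_i(\coker\partial_1)=\xi_{i-2}(\ker\partial_1)=\xi_{i-2}(\ker g)=\xi_{i-1}(I_U),
\]
and we conclude by Lemma~\ref{lem:GPW}.
\end{proof}

\begin{prop}\label{prop:graph}
For any finite $P,Q\subseteq\N^n$ there is a strictly filtered simple graph $Y(P,Q)$, with set of vertex grades $P$ and with edge grades in $Q$, such that for all $i\ge0$
\[
\supp\xi_i(V_0(Y(P,Q)))=\Sigma_i(P,Q),\qquad\supp\xi_i(V_1(Y(P,Q)))\supseteq\Sigma_{i+2}(P,Q).
\]
\end{prop}
\begin{proof}
Take the disjoint union of all the graphs $Y_{p,v}$, of one isolated vertex for each grade in $P$, and of one isolated edge for each $h\in\Sigma_1(P,Q)$. This edge enters at $h$, and both its endpoints enter at some $p\in P$ with $p\prec h$. Its $0$th homology $\langle x^p\rangle\oplus\langle x^p\rangle/\langle x^h\rangle$ has $\xi_1(h)=1$. Betti tables add over direct sums, so Lemma~\ref{lem:theta} gives both inclusions $\supseteq$. The reverse inclusion for $V_0$ holds by Remark~\ref{rmk:entrance}.
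\end{proof}

\begin{thm}\label{thm:optimal}
Let $G_0,G_1,\ldots$ be finite subsets of $\N^n$, almost all empty, and let $G_{-1}=\emptyset$. There is a one-critical $n$-filtration of a cell complex $X$ such that, for all $i,q\in\N$, we have $\Cr_q(X)=\Gr(X_q)=G_q$ and
\begin{equation}\label{eq:equality}
\supp\xi_i^q=\Sigma_i(G_q,G_{q+1})\cup\Sigma_{i+2}(G_{q-1},G_q).
\end{equation}
If some $o\in G_0$ is a lower bound of $\bigcup_qG_q$, for instance if $0\in G_0$, there is also a one-critical $n$-filtration of a simplicial complex satisfying $\Cr_q=G_q$ and \eqref{eq:equality} for all $i$ and $q$.
\end{thm}
\begin{proof}
Let $Y_q=Y(G_q,G_{q+1})$, and let $Y_q[q]$ be the cell complex obtained by raising the dimension of all its cells by $q$. Set $X=\bigsqcup_qY_q[q]$. Its $q$-cells are the vertices of $Y_q$ and the edges of $Y_{q-1}$, so $\Gr(X_q)=G_q$. The differentials are minimal by strictness, hence $\Cr_q(X)=G_q$. Since $V_q=V_0(Y_q)\oplus V_1(Y_{q-1})$, Proposition~\ref{prop:graph} gives the inclusion $\supseteq$ in \eqref{eq:equality}, and Theorem~\ref{thm:main} gives the other.

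For the second claim, we replace each nonempty $Y_q[q]$ with $q\ge1$ by a simplicial complex. Add to $Y_q$ an isolated vertex entering at $o$, and suspend $q$ times. In each suspension the two new vertices enter at $o$, and the cones over a simplex enter with that simplex. Augment all chain complexes by $S(-o)$ in degree $-1$. Before suspending, the augmented complex is homotopy equivalent over $S$ to the unaugmented complex of $Y_q$. Each suspension tensors it with the complex $\F^2\twoheadrightarrow\F$, and so shifts it by one up to homotopy. Removing the augmentation, we obtain a complex homotopy equivalent to the direct sum of that of $Y_q[q]$ and of $S(-o)$ in degree $0$. The extra summand only contributes $o$ to $\Cr_0$ and to $\supp\xi_0^0$, and both sets already contain it.
\end{proof}

\begin{rmk}
In algebraic terms, $\Sigma_i(P,Q)$ is exactly the union of the supports of $\xi_i(V)$ over all modules $V$ presented with generators in grades from $P$ and relations in grades from $Q$. One inclusion is Proposition~\ref{prop:graph}. The other follows by passing to a minimal presentation and, for $i\ge2$, applying Proposition~\ref{prop:coker}.
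\end{rmk}

\section{The size of the support of Betti tables}\label{sec:size}

The complexes of Section~\ref{sec:optimal} may have many cells in each grade. In this last section, we fix $n\ge2$ and ask how large a support can be when the number of cells is limited. We write $\beta_i(V)=\sum_u\xi_i(V)(u)$, and $|c|=c_1+\cdots+c_n$ for $c\in\N^n$. For $d\in\N$, we set
\[
b_{n,i}(d)=\binom{n-2}{i}\binom{d+n-2-i}{n-1}\quad\text{if }0\le i\le n-2,\qquad b_{n,i}(d)=0\quad\text{otherwise}.
\]

\subsection{An upper bound via mapping cones}

Let $K$ be the kernel of a homomorphism of free modules, and let $E$ be the kernel of its matrix over $\F$. Then $K^u$ consists of the vectors of $E$ supported on columns of grade $\preceq u$. In particular, $K$ has rank $\dim E$, and $K^{u-e_\alpha}=\bigcap_{j\in\alpha}K^{u-e_j}$ for nonempty $\alpha$.

\begin{prop}\label{prop:kernel}
If $K$ has rank at most $d$, then $\beta_i(K)\le b_{n,i}(d)$ for all $i$.
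\end{prop}
\begin{proof}
We use induction on $n$. For $n=2$, $K$ is free by Hilbert's Syzygy Theorem, and $b_{2,0}(d)=d$.

Let $n\ge3$. For $t\ge-1$, the slice $K_t=\bigoplus_{u'\in\N^{n-1}}K^{(u',t)}$ is the kernel of a homomorphism of free $(n-1)$-graded modules, obtained by keeping the rows and columns whose grade has last coordinate at most $t$. The corresponding spaces $E_t\subseteq E$ increase with $t$, and $E_{-1}=0$. If $E_{t-1}=E_t$, then $K_{t-1}\to K_t$ is an isomorphism, and the Koszul complex of $K$ at each $(u',t)$ is an acyclic mapping cone. In any case, the long exact sequence of the cone gives
\[
\xi_i(K)(u',t)\le\xi_i(K_t)(u')+\xi_{i-1}(K_{t-1})(u').
\]
At the values of $t$ where $E_t$ grows, the numbers $c=\dim E_t$ are distinct elements of $[d]$, and $\dim E_{t-1}\le c-1$. By induction,
\[
\beta_i(K)\le\sum_{c=1}^d\bigl(b_{n-1,i}(c)+b_{n-1,i-1}(c-1)\bigr).
\]
The sum is zero for $i>n-2$. For $0\le i\le n-2$ it equals $\binom{n-2}{i}\sum_{c=1}^d\binom{c+n-3-i}{n-2}=b_{n,i}(d)$.
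\end{proof}

\begin{coro}\label{coro:size}
For any $n$-filtration, let $m_q=\sum_u\mu_q(u)$. With $\delta_{i1}$ the Kronecker symbol,
\[
|\supp\xi_i^q|\le\beta_i(V_q)\le b_{n,i}(m_q)+b_{n,i-2}(m_{q+1})+\delta_{i1}m_{q+1}.
\]
For a one-critical filtration with $m$ cells, the right-hand side is $O(m^{n-1})$.
\end{coro}
\begin{proof}
Sum \eqref{eq:ZB} over all grades. We have $\beta_0(\im\partial_{q+1})\le m_{q+1}$, and $\beta_{i-1}(\im\partial_{q+1})\le\beta_{i-2}(\ker\partial_{q+1})$ for $i\ge2$ by Lemma~\ref{lem:shift}. Now apply Proposition~\ref{prop:kernel} to both kernels. In the one-critical case $m_q\le|X_q|$.
\end{proof}

\subsection{Simplicial complexes with large support}

We detect nonzero Betti numbers with a local computation. For the Betti numbers of general hyperplane arrangements, see Perling \cite{Perling}.

\begin{lem}\label{lem:local}
Let $n\ge2$, $r\ge1$ and $k\ge0$. Let $W_1,\ldots,W_n$ be subspaces of a vector space $W_\emptyset$, put $W_\alpha=\bigcap_{j\in\alpha}W_j$, and suppose that $\dim W_\alpha=r\max\{k-|\alpha|,0\}$ for all $\alpha\subseteq[n]$. Then the Koszul complex with terms $\bigoplus_{|\alpha|=i}W_\alpha$ has homology only in degree $k-1$, of dimension $r\binom{n-2}{k-1}$.
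\end{lem}
\begin{proof}
The cases $k\le1$ are immediate. If $n=2$ and $k\ge2$, then $W_1+W_2=W_\emptyset$ by counting dimensions, so the complex is exact. If $n\ge3$, the complex is the cone of a map from a complex of the same type with parameters $(n-1,k-1)$ to one with parameters $(n-1,k)$. By induction these have homology only in degrees $k-2$ and $k-1$, respectively. So the cone has homology only in degree $k-1$, of dimension $r\binom{n-3}{k-2}+r\binom{n-3}{k-1}$.
\end{proof}

\begin{ex}\label{ex:flags}
If $|\F|\ge n$, Proposition~\ref{prop:kernel} is sharp for all $i$ at once. Let $E$ be the space of polynomials of degree less than $d$ in one variable, embedded in $\F^{nd}$ by the Taylor coefficients at $n$ distinct points. Give the coefficient of order $t$ at the $j$th point the grade $(d-t)e_j$, and take a matrix with kernel $E$ and rows of grade $0$. For $u=de_{[n]}-c\in\N^n$, with $c\in\N^n$, the space $K^u$ consists of the polynomials vanishing to order at least $c_j$ at the $j$th point, for each $j$. It has dimension $\max\{d-|c|,0\}$. By Lemma~\ref{lem:local}, $\xi_i(K)(u)=\binom{n-2}{i}$ whenever $|c|=d-i-1$. Summing over these $c$ gives $b_{n,i}(d)$.
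\end{ex}

To realize a matrix by a simplicial complex of comparable size, we need it to be sparse. We imitate Example~\ref{ex:flags} by placing a sparse random matrix between a code and its dual. The idea comes from the linear-size hash functions and codes of \cite{IKOS,DI}. The next lemma is the usual random construction of expanders and of their codes, cf.\ \cite{SS}.

\begin{lem}\label{lem:expander}
There is $\varepsilon>0$ such that, for every $d\ge1$, the following exist.
\begin{enumerate}
\item[(i)] A $d\times2d$ matrix $\Lambda$ of zeros and ones, with between one and five ones in each column, such that over any field each nonzero vector of $\ker\Lambda$ has more than $\varepsilon d$ nonzero entries.
\item[(ii)] A set $\Pi\subseteq[2d]\times[2d]$ of size $O(d)$ that meets $A\times B$ whenever $A,B\subseteq[2d]$ have more than $\varepsilon d$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
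(i) For each column choose five rows independently and uniformly, and put a one in every chosen row. If a set of $t$ columns is the support of a kernel vector over some field, no row has exactly one nonzero entry in these columns. Their $5t$ choices then fall in at most $5t/2$ rows. For $1\le t\le2d/5$, the probability that the latter happens for some set of $t$ columns is at most
\[
\binom{2d}{t}\binom{d}{\lfloor5t/2\rfloor}\Bigl(\frac{5t}{2d}\Bigr)^{5t}\le\Bigl(\frac{2ed}{t}\Bigr)^t\Bigl(\frac{2ed}{5t}\Bigr)^{5t/2}\Bigl(\frac{5t}{2d}\Bigr)^{5t}=\bigl(c_0(t/d)^{3/2}\bigr)^t,
\]
where $c_0$ is an absolute constant. For small $\varepsilon$, the sum over $1\le t\le\varepsilon d$ is less than $1$.

(ii) Choose $\lceil16d/\varepsilon^2\rceil$ pairs independently and uniformly. They miss a given $A\times B$ with probability at most $e^{-4d}$, and there are at most $2^{4d}$ such products.
\end{proof}

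From now on, implied constants may depend on $n$ and on the characteristic of $\F$.

\begin{prop}\label{prop:sparse}
For every $d\ge n$ there is a homomorphism $f$ of free modules with the following properties. Its matrix is the image in $\F$ of a matrix of nonnegative integers with $O(d)$ rows, no zero column, and sum of entries $O(d)$. All rows have grade $0$. For each $0\le i\le n-2$, the tables $\xi_i(\ker f)$ and $\xi_{i+2}(\coker f)$ are nonzero at $\Omega(d^{n-1})$ grades.
\end{prop}
\begin{proof}
Let $\ell$ be the characteristic of $\F$ if it is positive, and $\ell=2$ otherwise. Fix $s=\ell^r>2^{n+1}$. We first work over the field $\F_s$.

Take $\Lambda$ and $\Pi$ from Lemma~\ref{lem:expander}. Delete redundant rows of $\Lambda$, so that the remaining rows are independent and the kernel is unchanged, and let $D=\dim\ker\Lambda\ge d$. Choose a $2d\times D$ matrix $N$ whose columns are unit vectors and such that $[\Lambda^{\mathsf T}\;N]$ is invertible. Let $R_1,\ldots,R_n$ be $2d\times2d$ matrices whose entries are independent and uniform in $\F_s$ at the positions in $\Pi$, and zero elsewhere. Let $\Phi$ be the matrix of the linear system
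\[
\Lambda y_0=0,\qquad R_jy_0+\Lambda^{\mathsf T}y_j+Nz_j=0\quad(j\in[n])
\]
in the unknown vectors $y_0,\ldots,y_n,z_1,\ldots,z_n$. It has $O(d)$ rows, $O(d)$ nonzero entries, no zero column, and $D$ more columns than rows. Each $y_0\in\ker\Lambda$ extends to a unique solution.

We claim that, for a fixed nonzero $y_0\in\ker\Lambda$, the vectors $z_1,\ldots,z_n$ of this solution are independent and uniform in $\F_s^D$. It suffices to show that the linear map $R\mapsto Ry_0$, from the matrices supported on $\Pi$ to $\F_s^{2d}/\im\Lambda^{\mathsf T}$, is onto. Otherwise, some nonzero $y\in\ker\Lambda$ satisfies $y^{\mathsf T}Ry_0=0$ for all such $R$. This is impossible, because $\Pi$ meets the product of the supports of $y$ and $y_0$.

For $c\in\{0,\ldots,D\}^n$, let $\Phi_c$ be obtained from $\Phi$ by deleting the columns of the unknowns $z_{j,t}$ with $1\le t\le c_j$. If $|c|=D$, then $\Phi_c$ is square. It is singular only if these $D$ unknowns vanish for some nonzero $y_0\in\ker\Lambda$. Summing over the lines of $\ker\Lambda$, this has probability at most $\frac{s^D-1}{s-1}s^{-D}<2^{-n-1}$.

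For $1\le k\le n-1$, call a vector $c\in\N^n$ with $|c|=D-k$ \emph{good} if $\Phi_{c+e_\alpha}$ is invertible whenever $|\alpha|=k$. Let $\pi_k$ be the proportion of these vectors that are not good. The expectation of $\sum_k\pi_k$ is less than $2^{-n-1}\sum_k\binom nk<1/2$. We can therefore fix $R_1,\ldots,R_n$ so that $\pi_k<1/2$ for every $k$.

We now pass to $\F$. Replace each entry of $\Phi$ by the $r\times r$ matrix over $\F_\ell$ of multiplication by it, lift the new entries to $\{0,\ldots,\ell-1\}$, and read them in $\F$. An invertible $\Phi_c$ becomes an integer matrix with determinant prime to $\ell$, and so it is invertible over $\F$. We define $f$ by giving the grade $(D+1-t)e_j$ to the $r$ columns coming from $z_{j,t}$, and the grade $0$ to all other columns and to all rows.

Let $c$ be good, with $|c|=D-k$, and let $u=De_{[n]}-c$. In grade $u-e_\alpha$, the matrix of $f$ is the one obtained from $\Phi_{c+e_\alpha}$. It is invertible for $|\alpha|=k$, hence surjective for $|\alpha|\le k$ and injective for $|\alpha|\ge k$. Thus
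\[
\dim(\ker f)^{u-e_\alpha}=r\max\{k-|\alpha|,0\},
\]
and Lemma~\ref{lem:local} gives $\xi_{k-1}(\ker f)(u)\ne0$. All coordinates of $u$ are positive, so no column has grade $u$, and $\xi_{k+1}(\coker f)(u)\ne0$ by Lemma~\ref{lem:shift}. For $k=i+1$ there are at least $\frac12\binom{D-k+n-1}{n-1}=\Omega(d^{n-1})$ such grades.
\end{proof}

\begin{thm}\label{thm:size}
Fix a field $\F$ and integers $n\ge3$, $q\ge1$ and $0\le i\le n$, with $i\ge2$ if $q=1$. Over all one-critical $n$-filtrations of simplicial complexes with at most $m$ simplices, the maxima of $|\supp\xi_i^q|$ and of $\beta_i(V_q)$ are both $\Theta(m^{n-1})$.
\end{thm}
\begin{proof}
The upper bound is Corollary~\ref{coro:size}. For the lower bound, we realize the map $f$ of Proposition~\ref{prop:sparse} by attaching cells, as in \cite{CZ}. Start with a wedge of boundaries of triangles, one for each row, entering at grade $0$. For each column, take a closed edge path $v_1,\ldots,v_L$ that runs around each circle as many times as the corresponding integer entry. Attach a disc along it, using new vertices $w,w_1,\ldots,w_L$ and the triangles
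\[
v_av_{a+1}w_a,\qquad v_{a+1}w_aw_{a+1},\qquad w_aw_{a+1}w,
\]
with indices modulo $L$. All new simplices enter at the grade of the column.

Since $L$ is three times the sum of the column, the resulting simplicial complex has $O(d)$ simplices. Cellular homology gives $V_1\cong\coker f$ and $V_2\cong\ker f$. Suspending, with the two new vertices at grade $0$, raises the degree of these modules by one and multiplies the number of simplices by a bounded factor. If $i\ge2$, we suspend $q-1$ times to get $V_q\cong\coker f$. If $i\le1$, then $i\le n-2$ and $q\ge2$, and we suspend $q-2$ times to get $V_q\cong\ker f$. Choosing $d$ proportional to $m$ completes the proof.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:size} does not cover $q=0$, nor $q=1$ with $i\le1$. Theorems~\ref{thm:main} and~\ref{thm:optimal} and Corollary~\ref{coro:size} include these cases, but we do not know the true order of growth for simplicial complexes. It is governed by the cycle modules of filtered graphs; for the Betti tables of filtered graphs, see \cite{LMS}.
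\end{rmk}

\end{document}
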